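# A direct proof of the Leclerc–Thibon conjecture on Jantzen filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shan proved that the multiplicities in the Jantzen filtrations of the Weyl modules of the $v$-Schur algebra are the coefficients of the canonical basis of the level one Fock space. We give a much shorter proof, valid at every root of unity of order at least $2$. Young's seminormal form identifies each weight space of a Weyl module with a lattice in the equivariant cohomology of a smooth variety. The relative hard Lefschetz theorem then gives the elementary divisors of its Gram matrix.

## 1. Introduction

Let $\zeta\in\mathbb C$ be a primitive $r$-th root of unity, $r\ge2$. For a partition $\lambda$ of $n$, let $W_\zeta(\lambda)$ be the Weyl module of the $v$-Schur algebra at $v=\zeta$. Let $L(\lambda)$ be its simple quotient and $J^\bullet W_\zeta(\lambda)$ its Jantzen filtration. Let $G^+_\mu=\sum_\lambda d_{\lambda\mu}(q)|\lambda\rangle$ be the canonical basis of the level one Fock space of $U_q(\widehat{\mathfrak{sl}}_r)$. Thus $G^+_\mu$ is the unique bar-invariant vector in $|\mu\rangle+\sum_\lambda q\mathbb Z[q]\,|\lambda\rangle$ [LT, Theorem 4.1]. A prime denotes the transposed partition.

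**Theorem.** *For all partitions $\lambda,\mu$ of $n$,*
$$\sum_{i\ge0}\,[J^iW_\zeta(\lambda)/J^{i+1}W_\zeta(\lambda):L(\mu)]\,q^i=d_{\lambda'\mu'}(q).$$

### Previous results

This is Conjecture 5.3 of Leclerc and Thibon [LT]. Varagnolo and Vasserot [VV] proved it at $q=1$. Ariki [Ar] and Stroppel–Webster [SW] obtained the same polynomials from gradings on the Schur algebra.

Shan [Sh] proved the theorem for $\zeta=\exp(2\pi i/\kappa)$ with $\kappa\le-3$ an integer. Hers is the only earlier proof we know. It has three stages.

1. The problem is moved to an affine parabolic category $\mathcal O$. This uses the Kazhdan–Lusztig tensor equivalence, rational Cherednik algebras, and equivalences of Varagnolo–Vasserot and Rouquier.
2. Deformed parabolic Verma modules are localized as $\mathcal D$-modules on the affine flag variety. Singular weights require a theory of geometric translation functors.
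3. The theorem of Gabber and Beilinson–Bernstein [BB] identifies the Jantzen filtration with a weight filtration. The resulting parabolic Kazhdan–Lusztig polynomials are then matched with the $d_{\lambda\mu}$.

### What is new

Our proof uses none of these three stages. It also does not use the case $q=1$, a grading on the Schur algebra, or the Jantzen sum formula. It includes $\zeta=-1$, which Shan's statement excludes. Its one deep input is the decomposition theorem with relative hard Lefschetz.

The new point is a geometric model for the Gram matrices of Weyl modules (Propositions 5.1 and 6.1). Semistandard tableaux are isolated fixed points of a $\mathbb C^\times$-action on a smooth variety. Their attracting cells form a basis of the deformed Weyl module, and their repelling cells form a basis of the dual lattice. Hard Lefschetz determines the relative position of the two lattices (Section 7). This shows that the generating functions of the Jantzen layers are bar-invariant (Section 8), and the theorem follows.

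### Ideas taken from elsewhere

Reading Jantzen-type filtrations from hard Lefschetz is an established method. It rests on a calculation of Bernstein–Lunts [BL] and appears in an unpublished note of Grojnowski and in [So], [Wi], [FH] and [Ci]. Our torus action is not contracting, and our two lattices are versions of Braden's two hyperbolic restrictions [Br]. Droschl [Dr] compares such restrictions for the linear quiver in his work on $p$-adic groups.

The sheaves we use are Lusztig's [Lu]. Lemma 3.1 is a form of the bar-invariance in [VV, Theorem 6.3], which we prove directly. The commuting pair $x,y$ of Section 4 occurs in [VV, §5]. The operators of Section 6 are the usual convolution operators [CG], corrected by units in the spirit of [BK].

### General results used

Cohomology has complex coefficients, and intersection complexes are normalized to be perverse. Put $\mathbb T=\mathbb C^\times$ and $H_{\mathbb T}(\mathrm{pt})=\mathbb C[s]$, where $s$ is the Euler class of the character of weight $1$.

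* **(T1) Localization** [AB, BL]. On a variety without fixed points, the equivariant cohomology of an equivariant constructible complex is killed by a power of $s$. On a smooth projective variety with finitely many fixed points, the integral of a class is the sum of its values at these points divided by the tangent Euler classes.
* **(T2) Cells** [Bi]. Let $\tau$ be an isolated fixed point of a smooth quasi-projective $\mathbb T$-variety. The points tending to $\tau$ as $z\to0$ form a smooth irreducible locally closed subvariety. Its tangent space at $\tau$ is the sum of the positive weight spaces. The same holds for $z\to\infty$ and negative weights.
* **(T3) Decomposition and hard Lefschetz** [BBD]. If $f:S\to X$ is projective, then $f_*\mathrm{IC}(S)$ is a direct sum of shifted simple perverse sheaves. This also holds equivariantly [BL]. The $k$-th power of a relatively ample class gives an isomorphism ${}^pH^{-k}f_*\mathrm{IC}(S)\to{}^pH^{k}f_*\mathrm{IC}(S)$.
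* **(T4) Artin vanishing** [BBD]. A perverse sheaf on an affine variety has no cohomology in positive degrees.
* **(T5) Finite stabilizers** [BL, §9]. Suppose that $\mathbb T$ acts on $S$ with finite stabilizers and that $S\to S/\mathbb T$ is an affine geometric quotient. Then $H^k_{\mathbb T}(S,\mathrm{IC}(S))=H^{k+1}(S/\mathbb T,\mathrm{IC}(S/\mathbb T))$, compatibly with restriction to open sets and with Chern classes.

Classical facts on Weyl modules, $q$-wedges and Slodowy slices are stated where they are needed.

## 2. Reduction to Gram matrices

Put $R=\mathbb C[[s]]$, $K=\mathbb C((s))$ and $v=\zeta e^s$, and let $\operatorname{val}$ be the $s$-adic valuation. The parameter $\exp(2\pi i/(\kappa+s))$ of [Sh] differs from $v$ by a change of uniformizer, so it gives the same filtration.

The box $a$ in row $i$ and column $j$ has content $c(a)=j-i$. Rows are numbered downwards. For a partition $\lambda$ and a composition $\nu$ of $n$, let $\mathrm{Tab}_\nu$ be the set of semistandard tableaux of shape $\lambda$ and weight $\nu$. Put $\omega=(1^n)$.

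Let $\mathcal H$ be the Hecke algebra of $\mathfrak S_n$ over $R$, with $(T_i+1)(T_i-v)=0$. Put
$$e_\nu=\sum_{w\in\mathfrak S_\nu}T_w,\qquad [\nu]!=\sum_{w\in\mathfrak S_\nu}v^{\ell(w)}.$$
The Schur algebra is $\operatorname{End}_{\mathcal H}(\bigoplus_\nu e_\nu\mathcal H)$. The Weyl module $W=\bigoplus_\nu W_\nu$ over $R$ is the submodule of $\bigoplus_\nu e_\nu\mathcal H$ generated by the Dipper–James element $\xi_\lambda\in e_\lambda\mathcal H$. We use the following standard facts [DJ, JM, Ma].

* **(W1)** The rank of $W_\nu$ is $|\mathrm{Tab}_\nu|$. This is also the dimension of its image $W_\zeta(\lambda)_\nu$ in $\mathcal H/s\mathcal H$.
* **(W2)** $W_\omega=\mathcal H\xi_\lambda$, and $KW_\omega$ is the absolutely irreducible $K\mathcal H$-module labelled by $\lambda$.
* **(W3)** $W$ has a symmetric contravariant form, nondegenerate over $K$. It is the orthogonal sum of forms $(\ ,\ )_\nu$ on the $W_\nu$, and $(\xi_\lambda,\xi_\lambda)_\lambda$ is a unit. Each $T_i$ is self-adjoint on $W_\omega$, and the inclusion $W_\nu\to W_\omega$ is adjoint to $e_\nu:W_\omega\to W_\nu$.

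By (W1), $W_\nu$ is saturated in $\mathcal H$. Since $e_\nu$ acts on $W_\nu$ by $[\nu]!$, we obtain
$$W_\nu=W_\omega\cap e_\nu KW_\omega,\qquad (\ ,\ )_\nu=\frac1{[\nu]!}\,(\ ,\ )_\omega\ \text{ on }W_\nu. \tag{1}$$

Let $A\subset B$ be free modules of the same finite rank, over $R$ or graded over $\mathbb C[s]$. If the inclusion has elementary divisors $s^{k_1},s^{k_2},\dots$ with $k_i\ge0$, put $\operatorname{el}(A,B)=\sum_iq^{k_i}$. Define
$$\chi_{\lambda\nu}=\operatorname{el}(W_\nu,W_\nu^\vee),$$
where $W_\nu^\vee\subset KW_\nu$ is the dual lattice for $(\ ,\ )_\nu$.

**Lemma 2.1.** *The theorem holds if $\sum_\lambda\chi_{\lambda\nu}|\lambda'\rangle$ is bar-invariant for every $\nu$.*

*Proof.* Let $j_{\lambda\mu}$ be the left side of the formula in the theorem. By definition, $J^iW_\zeta(\lambda)$ is the image in $W/sW$ of $\{w:(w,W)\subset s^iR\}$. The Smith normal form of the Gram matrix therefore gives
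$$\chi_{\lambda\nu}=\sum_\mu j_{\lambda\mu}\dim L(\mu)_\nu .$$
The integer matrix $(\dim L(\mu)_\nu)$, with $\mu,\nu$ partitions, is unitriangular. So the hypothesis implies that each $\sum_\lambda j_{\lambda\mu}|\lambda'\rangle$ is bar-invariant. Since $J^0/J^1=L(\lambda)$, this vector is congruent to $|\mu'\rangle$ modulo $q$. Hence it equals $G^+_{\mu'}$. ∎

## 3. A family of bar-invariant vectors

Put $\delta(w)=1$ if $r\mid w$, and $\delta(w)=0$ otherwise.

We recall the bar involution [KMS, LT]. The $q$-wedges $u_m=u_{m_1}\wedge\dots\wedge u_{m_n}$, $m\in\mathbb Z^n$, are tensors modulo the following relations in adjacent positions. Let $k\le l$, and let $i\in\{0,\dots,r-1\}$ be the residue of $l-k$. If $i=0$, then $u_k\wedge u_l=-u_l\wedge u_k$. Otherwise
$$u_k\wedge u_l=-q^{-1}u_l\wedge u_k+(q^{-2}-1)\bigl(u_{l-i}\wedge u_{k+i}-q^{-1}u_{l-r}\wedge u_{k+r}+q^{-2}u_{l-r-i}\wedge u_{k+r+i}-\cdots\bigr),$$
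where only terms with decreasing indices are kept. All terms of one relation have the same unordered pair of residues. The span of the relations is preserved by adding $1$ to both indices. It is also preserved by the Chevalley operators
$$u_k\otimes u_l\mapsto\delta(k-i)\,u_{k+1}\otimes u_l+\delta(l-i)\,q^{\delta(k-i)-\delta(k-i-1)}\,u_k\otimes u_{l+1}. \tag{2}$$

For a partition $\mu$ of size at most $n$, we have $|\mu\rangle=u_m$ with $m_j=\mu_j-j+1$. We omit the semi-infinite tail, which straightening does not affect. The bar involution sends $q$ to $q^{-1}$, and
$$\overline{|\mu\rangle}=(-1)^{\binom n2}q^{\eta(m)}u_{m^{\rm rev}},\qquad \eta(m)=\#\{j<k:m_j\not\equiv m_k \bmod r\},$$
where $m^{\rm rev}$ is $m$ read backwards. The vacuum $|\varnothing\rangle$ is bar-invariant.

A *type* is a sequence $\mathbf d=(d_1,\dots,d_l)$ of nonzero vectors in $\mathbb N^{\mathbb Z/r}$ of total size $n$. A semistandard tableau $\tau$ has type $\mathbf d$ if $d_p$ counts the contents modulo $r$ of the boxes with entry $p$. Write $\mathrm{Tab}(\lambda,\mathbf d)$ for the set of these tableaux of shape $\lambda$. Write $\tau_{\le p}$ for the shape filled by the entries at most $p$.

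For each entry $p$ of $\tau$, put $\mu=\tau_{\le p-1}$ and $m_j=\mu'_j-j+1$. Let $I$ be the set of columns containing $p$, and record the numbers
$$m_j-m_k-1\qquad(j<k,\ j\notin I,\ k\in I).$$
They are positive, because $m+1_I$ is strictly decreasing; here $1_I$ is the indicator vector of $I$. Let $M(\tau)$ be the multiset of the numbers recorded for all $p$. Put
$$n_+(\tau)=\sum_{w\in M(\tau)}\delta(w),\qquad n_-(\tau)=\sum_{w\in M(\tau)}\delta(w+1),\qquad \deg\tau=n_-(\tau)-n_+(\tau).$$

**Lemma 3.1.** *For each type $\mathbf d$, the vector $\Phi_{\mathbf d}=\sum_\lambda\sum_{\tau\in\mathrm{Tab}(\lambda,\mathbf d)}q^{\deg\tau}|\lambda'\rangle$ is bar-invariant.*

*Proof.* For $d\in\mathbb N^{\mathbb Z/r}$ define, first on tensors,
$$\Psi_d\,u_m=\sum_Iq^{\gamma(m,I)}u_{m+1_I},\qquad \gamma(m,I)=\sum_{j<k,\ j\notin I,\ k\in I}\bigl(\delta(m_j-m_k)-\delta(m_j-m_k-1)\bigr).$$
Here $I$ runs over the subsets of $\{1,\dots,n\}$ for which $d$ counts the residues of the $-m_j$, $j\in I$.

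The operator $\Psi_d$ descends to wedges. To see this, apply it to a relation in positions $p,p+1$, and group the terms according to $I\setminus\{p,p+1\}$. Within one group, the multisets of residues at the chosen and at the unchosen positions among $p,p+1$ are constant. So the pairs $(j,k)\ne(p,p+1)$ contribute a constant to $\gamma$. What remains acts on the two-factor relation as zero, the identity, an operator (2), or the shift of both indices. Each of these preserves the relations.

Let $u_m=|\mu'\rangle$ with $|\mu|+|d|\le n$. If adding a box to each column in $I$ does not give a partition, then $m+1_I$ has two equal adjacent entries. In that case $u_{m+1_I}$ and its reverse vanish. A box added to column $j$ has content $-m_j$. Hence $\Phi_{\mathbf d}=\Psi_{d_l}\cdots\Psi_{d_1}|\varnothing\rangle$. Finally,
$$\gamma(m,I)+\gamma(m^{\rm rev},I^{\rm rev})=\sum_{j\notin I,\ k\in I}\bigl(\delta(m_j-m_k)-\delta(m_j-m_k-1)\bigr)=\eta(m+1_I)-\eta(m).$$
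This says that $\Psi_d\overline{u_m}=\overline{\Psi_du_m}$. ∎

## 4. Tableaux as fixed points

Let $V$ be a $\mathbb Z/r$-graded vector space of dimension $n$. Let $G$ be its group of graded automorphisms and $E$ its space of endomorphisms of degree $1$. For a type $\mathbf d$ whose sum is the graded dimension of $V$, let $Y_{\mathbf d}$ be the variety of pairs $(F,X)$, where

* $F=(0=F_0\subset\dots\subset F_l=V)$ is a graded flag and $F_p/F_{p-1}$ has graded dimension $d_p$;
* $X\in E$ satisfies $XF_p\subset F_{p-1}$ for all $p$.

This is a vector bundle over a product of partial flag varieties. The map $\pi:Y_{\mathbf d}\to E$, $(F,X)\mapsto X$, is projective. It is equivariant for $G\times\mathbb C^\times$, where the second factor scales $X$.

Now fix $\lambda$, and let $V$ have the boxes of $\lambda$ as a basis, graded by content modulo $r$. Let $z\in\mathbb T$ act on $V$, and hence on flags, by $z^c:a\mapsto z^{c(a)}a$. Let it act on $E$ by $X\mapsto z^{-1}z^cXz^{-c}$.

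Let $x$ move each box one step up, and let $y$ move each box one step left. A box that leaves the diagram goes to $0$. Then $xy=yx$, the point $x\in E$ is fixed by $\mathbb T$, and $\ker x^k$ is spanned by the first $k$ rows.

Complete $x$ to an $\mathfrak{sl}_2$-triple $(x,h,x^-)$ column by column, and put
$$N=x+(E\cap\ker\operatorname{ad}x^-).$$
This is the degree one part of the Slodowy slice. The usual properties of that slice [Sl] give the following.

* **(S1)** The map $G\times N\to E$ is smooth. Indeed, for $X\in N$, take the degree one part of $[\mathfrak{gl}(V),X]+\ker\operatorname{ad}x^-=\mathfrak{gl}(V)$.
* **(S2)** The auxiliary action $X\mapsto z^2z^{-h}Xz^h$ contracts $N$ to $x$.
* **(S3)** If $X\in N$ and $\operatorname{rank}X^k\le\operatorname{rank}x^k$ for all $k$, then $X=x$. Indeed, the slice meets the closure of the conjugacy class of $x$ only in $x$.

We view $N$ as a $\mathbb T$-module with origin $x$. Let $N^-$ and $N^{\ge0}$ be the sums of its negative and of its nonnegative weight spaces. Inside $Y=Y_{\mathbf d}$ put
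$$Z=Z_{\mathbf d}=\pi^{-1}(N),\qquad Z^-=\pi^{-1}(N^-),\qquad Z^{\ge0}=\pi^{-1}(N^{\ge0}),\qquad P=\pi^{-1}(x).$$
By (S1), $Z$ is smooth, and its codimension in $Y$ is that of $N$ in $E$. The variety $P=Z^-\cap Z^{\ge0}$ is projective. Each $\tau\in\mathrm{Tab}(\lambda,\mathbf d)$ gives a fixed point $(F_\tau,x)\in P$, where $F_\tau$ is the flag spanned by the shapes $\tau_{\le p}$. We denote this point by $\tau$ as well.

Put $\theta(w)=z^w+z^{-w-1}$, so that $\theta(-w)=\theta(w-1)$, and put
$$\Theta(\tau)=\sum_{\tau(a)<\tau(b)}\theta\bigl(c(b)-c(a)\bigr).$$
Let $\tau^\lambda$ be the tableau with entry $i$ throughout row $i$.

**Lemma 4.1.** *The character of the tangent space $T_\tau Z$ consists of the terms with exponent divisible by $r$ in*
$$\Theta(\tau)-\Theta(\tau^\lambda)=\sum_{w\in M(\tau)}\theta(w). \tag{3}$$
*So $\tau$ is an isolated fixed point, with $n_+(\tau)$ positive and $n_-(\tau)$ negative weights.*

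*Proof.* A pair with $\tau(a)<\tau(b)$ gives the flag direction $a\mapsto b$, of weight $c(b)-c(a)$. It also gives the fibre direction $b\mapsto a$, of weight $c(a)-c(b)-1$. Such a direction belongs to $T_\tau Y$ exactly when $r$ divides its weight. Moreover $T_\tau Y/T_\tau Z\cong E/T_xN$ is independent of $\tau$ and $\mathbf d$. For the type of $\tau^\lambda$, the variety $Z$ is a point: (S3) forces $X=x$, and then $F_k=\ker x^k$. So the character is obtained from the left side of (3).

We prove (3) by induction on the number of distinct entries. Remove the largest entry of $\tau$ to get a tableau $\tau^\circ$ of shape $\mu$. Let $m$ and $I$ be as in Section 3 for this last step. Let $\tilde\tau$ agree with $\tau^\mu$ on $\mu$ and have one common larger entry on $\lambda/\mu$. Then
$$\Theta(\tau)-\Theta(\tilde\tau)=\Theta(\tau^\circ)-\Theta(\tau^\mu),$$
so it remains to compute $\Theta(\tilde\tau)-\Theta(\tau^\lambda)$.

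These two tableaux can compare a pair of boxes differently only in the following case. One box $b$ lies in $\lambda/\mu$, in a column $k\in I$. The other box $a$ lies in a column $j<k$, in a row weakly below that of $b$. For fixed $j$ and $k$, the difference $c(b)-c(a)$ runs from $k-j$ to $w=k-j+\lambda'_j-\lambda'_k$. These pairs contribute
$$\sum_{i=k-j+1}^{w}\theta(-i)=\sum_{i=k-j}^{w-1}\theta(i)$$
to $\Theta(\tau^\lambda)$. They contribute the same sum to $\Theta(\tilde\tau)$ if $j\in I$, and this sum plus $\theta(w)$ if $j\notin I$. In the latter case $w=m_j-m_k-1$. ∎

**Lemma 4.2.** *A point $(F,X)\in Z$ that tends to a tableau $\tau$ as $z\to0$ lies in $P$.*

*Proof.* Since $z^cF\to F_\tau$, for each box $b$ the space $F_{\tau(b)}$ contains a vector
$$g(b)=b+(\text{a combination of boxes of larger content}).$$
This defines $g\in GL(V)$ with $gF_\tau=F$. Since $z\cdot X$ has a limit, $X$ sends each box to a combination of boxes of larger content. Hence $g^{-1}Xg$ sends $b$ to a combination of boxes $a$ with $c(a)>c(b)$ and $\tau(a)<\tau(b)$.

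Such a box $a$ lies in a higher row than $b$. Otherwise it would lie weakly below and strictly to the right of $b$, giving $\tau(a)\ge\tau(b)$. So $(g^{-1}Xg)^k$ kills the first $k$ rows, and (S3) gives $X=x$. ∎

**Lemma 4.3.** *A class in $H_{\mathbb T}(Z)$ that vanishes on $Z\setminus Z^-$ also vanishes on $P'=P^{\mathbb T}\setminus\mathrm{Tab}(\lambda,\mathbf d)$.*

*Proof.* The function $\varphi(F,X)=\operatorname{tr}(yX)$ on $Y$ is $\mathbb T$-invariant and vanishes on $P$. We claim that its restriction to the manifold $Z^{\mathbb T}$ has no critical point in $P'$.

Suppose that $(F,x)\in P^{\mathbb T}$ is critical. By invariance, $d\varphi$ vanishes on the whole tangent space of $Z$ at this point. It also vanishes along the $G$-orbit, because $xy=yx$. By (S1), it vanishes on the tangent space of $Y$. Thus $\operatorname{tr}(yX)=0$ for all $X\in E$ with $XF_p\subset F_{p-1}$ for all $p$. For degree reasons the same holds for all such $X\in\operatorname{End}V$. Hence $y$ preserves $F$.

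Each $F_p$ is graded by content, and $xy$ acts on each diagonal of $\lambda$ as a single Jordan block. So $F_p$ is spanned by boxes. These form a Young diagram, since $F_p$ is stable under $x$ and $y$. The condition $xF_p\subset F_{p-1}$ says that successive diagrams differ by horizontal strips. So $(F,x)$ is a tableau, which proves the claim.

The set $P'$ is compact by Lemma 4.1. Flowing for a short time along the gradient of $\operatorname{Re}\varphi$ in $Z^{\mathbb T}$ moves $P'$ into $Z^{\mathbb T}\setminus P$. This set is disjoint from $Z^-$, because $x$ is the only fixed point of $N^-$. So the inclusion $P'\to Z$ is equivariantly homotopic to a map into $Z\setminus Z^-$. ∎

**Lemma 4.4.** *The $\mathbb C[s]$-modules $H_{\mathbb T}(Z)$ and $H_{\mathbb T}(Z,Z\setminus P)$ are free of finite rank. The restriction $H_{\mathbb T}(Z)\to H_{\mathbb T}(P^{\mathbb T})$ is injective.*

*Proof.* Spaltenstein's argument [Spa] shows that $\pi^{-1}(X)$ has no odd cohomology, for any nilpotent $X\in E$. We recall it. Order homogeneous Jordan chains of $X$ by decreasing length. A later chain embeds in an earlier one, compatibly with $X$ and the grading, whenever their vectors in $\ker X$ have the same degree. So graded unitriangular matrices on $\ker X$ lift algebraically to elements of $G$ commuting with $X$. Hence the map $F\mapsto F_1$ is trivial over each Schubert cell of graded subspaces of $\ker X$. Its fibres are varieties of the same kind for $V/F_1$, and induction on $l$ applies.

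By (S2) and properness of $\pi$, restriction gives $H(Z)\cong H(P)$; this is the contraction principle [Sp]. By duality, $H(Z,Z\setminus P)$ is the homology of $P$. Both are therefore concentrated in even degrees, and the spectral sequences for equivariant cohomology degenerate. This gives freeness and $H_{\mathbb T}(Z)\cong H_{\mathbb T}(P)$. Injectivity follows from (T1). ∎

## 5. Two dual lattices

Let $A$, $B$ and $C$ be the ideals in $H_{\mathbb T}(Z)$ of classes that vanish outside $P$, $Z^-$ and $Z^{\ge0}$ respectively. Clearly $A\subset B\cap C$.

By Lemmas 4.3 and 4.4, a class $f\in B$ is determined by its restrictions $f(\tau)\in\mathbb C[s]$ to the tableaux. We regard such classes as functions on tableaux. Let $\operatorname{eu}(\tau)$ be the Euler class of $T_\tau Z$, and put
$$\langle f,g\rangle=\sum_\tau\frac{f(\tau)g(\tau)}{\operatorname{eu}(\tau)}.$$

For tableaux of the same weight, write $\tau\le\tau'$ if, for every $p$, either $\tau_{\le p}=\tau'_{\le p}$ or the sum of the contents in $\tau_{\le p}$ is strictly smaller than that in $\tau'_{\le p}$. This is a partial order.

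**Proposition 5.1.**

1. *$A$ has a basis $(\alpha_\tau)$, where $\alpha_\tau$ has degree $2n_-(\tau)$, $\alpha_\tau(\tau)\ne0$, and $\alpha_\tau(\tau')=0$ unless $\tau'\ge\tau$.*
2. *$B$ has a basis $(\beta_\tau)$, where $\beta_\tau$ has degree $2n_+(\tau)$.*
3. *$A$ and $B$ are dual lattices for $\langle\ ,\ \rangle$, and $A=B\cap C$.*

*Proof.* Let $\alpha_\tau$ and $\beta_\tau$ be the classes of the closures of the attracting and repelling cells of $\tau$ from (T2). Then $\alpha_\tau\in A$ by Lemma 4.2, and $\beta_\tau\in B$ because $\pi$ is equivariant. They have the stated degrees, and $\alpha_\tau(\tau)\beta_\tau(\tau)=\operatorname{eu}(\tau)$.

On the attracting cell, the Plücker vector of $F_p$ lies in the span of that of $\tau_{\le p}$ and of vectors of strictly larger weight. This is a closed condition. So $\alpha_\tau(\tau')=0$ unless $\tau'\ge\tau$, and likewise $\beta_\tau(\tau')=0$ unless $\tau'\le\tau$. It follows that
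$$\det\bigl(\langle\alpha_\tau,\beta_{\tau'}\rangle\bigr)=1.$$

Next we show that $\langle f,g\rangle\in\mathbb C[s]$ for $f\in B$ and $g\in B\cap C$. Lift $f$ and $g$ to cohomology with supports in $Z^-$ and $Z^{\ge0}$ respectively. The product of the lifts is supported on the compact set $P$, so it has an integral in $\mathbb C[s]$. After inverting $s$ we have
$$g=\sum_\tau\frac{g(\tau)}{\operatorname{eu}(\tau)}\,[\tau],$$
where $[\tau]$ is the class of the point $\tau$. Indeed, both sides have the same restriction to $P^{\mathbb T}$ by Lemma 4.3. By (T1) this equality also holds with supports in $Z^{\ge0}$, since $Z\setminus Z^{\ge0}$ has no fixed points. So the integral equals $\langle f,g\rangle$.

Writing $\vee$ for the dual lattice, we now have
$$\operatorname{span}(\alpha_\tau)\subset A\subset B\cap C\subset B^\vee\subset\operatorname{span}(\beta_\tau)^\vee .$$
The two ends agree because the determinant is $1$. All the assertions follow. ∎

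## 6. The lattices are the Weyl module and its dual

For a composition $\nu$, let $Z_\nu$ be the disjoint union of the $Z_{\mathbf d}$ with $|d_p|=\nu_p$ for all $p$. Let $\mathcal V_\nu$ be the space of functions $\mathrm{Tab}_\nu\to K$. Let $A_\nu\subset B_\nu\subset\mathcal V_\nu$ be the $R$-spans of the lattices $A$ and $B$ of these $Z_{\mathbf d}$. By Proposition 5.1(1),
$$f\in A_\nu\text{ and }\tau\text{ minimal in }\operatorname{supp}f\quad\Longrightarrow\quad\operatorname{val}f(\tau)\ge n_-(\tau). \tag{4}$$

**Proposition 6.1.** $\chi_{\lambda\nu}=\operatorname{el}(A_\nu,B_\nu)$.

*Proof.* For a standard tableau $t$, let $c_i=c_i(t)$ be the content of the box containing $i$, and put $v_i=v^{c_i}$. Cut $\{1,\dots,n\}$ into consecutive blocks of sizes $\nu_p$. Let $\bar t$ be obtained from $t$ by replacing each entry by the number of its block. With products over the pairs $i<j$ in a common block, put
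$$D_\nu=\prod(vv_j-v_i),\qquad D'_\nu=\prod(v_j-v_i).$$
Define $\sigma_\nu:\mathcal V_\nu\to\mathcal V_\omega$ and $\sigma'_\nu:\mathcal V_\omega\to\mathcal V_\nu$ by
$$(\sigma_\nu f)(t)=D_\nu(t)f(\bar t),\qquad(\sigma'_\nu g)(\tau)=\sum_{\bar t=\tau}\frac{g(t)}{D'_\nu(t)} .$$
Functions are taken to be $0$ on fillings that are not semistandard. The denominators are nonzero, because the contents in a horizontal strip are distinct. If $\bar t=\tau$ is semistandard, then, summing over the same pairs,
$$\Theta(t)-\Theta(\tau)=\sum\theta(c_j-c_i). \tag{5}$$

**Step 1: $\sigma_\nu A_\nu\subset A_\omega$ and $\sigma'_\nu A_\omega\subset A_\nu$.**

For $w\in\mathbb Z$, put $\{w\}=ws$ if $r\mid w$, and $\{w\}=1$ otherwise. Then $v^w-1=\psi(w)\{w\}$ with $\psi(w)\in R^\times$. When $r\mid w$, including $w=0$, we take $\psi(w)=\sum_{k\ge0}(ws)^k/(k+1)!$. Thus
$$vv_j-v_i=\varepsilon_{ij}\,\{c_i-c_j-1\},\qquad v_j-v_i=\varepsilon'_{ij}\,\{c_j-c_i\}, \tag{6}$$
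where $\varepsilon_{ij}=-vv_j\psi(c_i-c_j-1)$ and $\varepsilon'_{ij}=v_i\psi(c_j-c_i)$.

On standard tableaux of a fixed type, $\varepsilon_{ij}$ and $\varepsilon'_{ij}$ are given by invertible power series in $s$, $sc_i$ and $sc_j$. The function $sc_i$ is the restriction of the Chern class of $F_i/F_{i-1}$, and $A$ is an ideal. So multiplication by $\varepsilon_{ij}$ or $\varepsilon'_{ij}$ is an automorphism of $A_\omega$.

Let $Z'$ be the variety of points of $Z_\nu$ together with a complete graded refinement of their flag. There is a smooth projective map $\rho:Z'\to Z_\nu$ and a closed embedding $\iota:Z'\to Z_\omega$. Both commute with the maps to $N$. So $\iota_*\rho^*$ and $\rho_*\iota^*$ preserve the property of vanishing outside the fibre over $x$.

A standard tableau $t$ lies in $Z'$ exactly when $\bar t$ is semistandard. At such a point the normal Euler class of $\iota$ is $\prod\{c_i-c_j-1\}$, and the Euler class of the fibre of $\rho$ is $\prod\{c_j-c_i\}$. The fixed points in $\rho^{-1}(\tau)$ are the finitely many orderings of the strips of $\tau$. By Lemma 4.3, classes in $A$ vanish at the nonstandard ones. Now (T1) and (6) give, on $A_\nu$ and $A_\omega$ respectively,
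$$\sigma_\nu=\Bigl(\prod\varepsilon_{ij}\Bigr)\iota_*\rho^*,\qquad \sigma'_\nu=\rho_*\iota^*\Bigl(\prod\varepsilon'_{ij}\Bigr)^{-1}.$$
This proves Step 1.

**Step 2: the Hecke action.**

Let $t^{(i)}$ be $t$ with $i$ and $i+1$ exchanged. Young's seminormal form, due to Hoefsmit for Hecke algebras (see [Ra]), says that
$$\bigl((T_i+1)f\bigr)(t)=\frac{vv_{i+1}-v_i}{v_{i+1}-v_i}\,\bigl(f(t)-f(t^{(i)})\bigr) \tag{7}$$
makes $\mathcal V_\omega$ the irreducible $K\mathcal H$-module labelled by $\lambda$. (We have transposed the usual matrices and multiplied each basis vector by the sign of its tableau.) The operator (7) is $\sigma_\nu\sigma'_\nu$ for the composition whose only nontrivial block is $\{i,i+1\}$. So $A_\omega$ is $\mathcal H$-stable.

For any $\nu$, substitution in (7) gives $T_i\sigma_\nu f=v\,\sigma_\nu f$ when $i$ and $i+1$ share a block. Here one uses that $D_\nu/(vv_{i+1}-v_i)$ is a polynomial symmetric in $v_i$ and $v_{i+1}$.

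For $\tau\in\mathrm{Tab}_\nu$, let $t_\tau$ be the standard refinement that numbers each strip by increasing content. By (5) and Lemma 4.1,
$$\operatorname{val}D_\nu(t_\tau)=n_-(t_\tau)-n_-(\tau). \tag{8}$$
In particular $\sigma_\nu$ is injective. By (W1), (W2) and a dimension count, $\sigma_\nu\mathcal V_\nu=e_\nu\mathcal V_\omega$.

We have $\mathrm{Tab}_\lambda=\{\tau^\lambda\}$ and $A_\lambda=R\cdot1$. So we may identify the $K\mathcal H$-modules $KW_\omega$ and $\mathcal V_\omega$ in such a way that $\xi_\lambda=\sigma_\lambda(1)$. Then $W_\omega=\mathcal H\xi_\lambda\subset A_\omega$.

**Step 3: $W_\omega=A_\omega$.**

Let $\ell(t)$ count the pairs $i<j$ with $i$ in a lower row of $t$ than $j$. We construct $f_t\in W_\omega$ with $\operatorname{val}f_t(t)=n_-(t)$, supported on $t$ and on tableaux of smaller length.

If $\ell(t)=0$, then $t$ is the only standard refinement of $\tau^\lambda$. We take $f_t=\sigma_\lambda(1)$ and use (8).

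Otherwise some $i$ lies in a lower row than $i+1$. Then $w=c_{i+1}-c_i\ge2$, and $t'=t^{(i)}$ is standard of length $\ell(t)-1$. Put $f_t=(T_i+1)f_{t'}$. By (7) it has the required support, and
$$f_t(t)=-\frac{v^{w+1}-1}{v^w-1}\,f_{t'}(t').$$
The fraction has valuation $\delta(w+1)-\delta(w)$. This equals $n_-(t)-n_-(t')$, because $\Theta(t)-\Theta(t')=\theta(w)-\theta(w-1)$.

The families $(f_t)$ and $(\alpha_t)$ both have determinant of valuation $\sum_tn_-(t)$. So $(f_t)$ is a basis of $A_\omega$.

**Step 4: $W_\nu=\sigma_\nu A_\nu$.**

By (1) and Steps 1–3, it suffices to show that $\sigma_\nu f\in A_\omega$ implies $f\in A_\nu$. Expand $f$ in the $\alpha_\tau$ and subtract the terms whose coefficients lie in $R$. Suppose that some terms remain, and let $\tau$ be minimal among their indices. Then $\tau$ is minimal in $\operatorname{supp}f$, and $\operatorname{val}f(\tau)<n_-(\tau)$.

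The tableau $t_\tau$ is minimal in $\operatorname{supp}\sigma_\nu f$. Indeed, if $t\le t_\tau$ lies in this support, then $\bar t\le\tau$, so $\bar t=\tau$. Among the refinements of $\tau$, the tableau $t_\tau$ minimizes every content sum, so $t=t_\tau$. But (8) gives $\operatorname{val}(\sigma_\nu f)(t_\tau)<n_-(t_\tau)$, contradicting (4).

**Step 5: the forms.**

For $\tau\in\mathrm{Tab}_\nu$, let $U(\tau)$ be the product of the $\varepsilon_{ij}\varepsilon'_{ij}$ over the pairs $i<j$ in *different* blocks, evaluated at a standard refinement of $\tau$. It does not depend on the refinement. By Steps 1 and 4, multiplication by $U$ is an automorphism of $A_\nu=\sigma_\nu^{-1}(A_\omega)$.

On each $\mathcal V_\nu$, put $[f,g]=\langle U^{-1}f,g\rangle$. If $\bar t=\tau$ is semistandard, then (5) and (6) give
$$U(t)\operatorname{eu}(t)=D_\nu(t)D'_\nu(t)\,U(\tau)\operatorname{eu}(\tau).$$
So $\sigma_\nu$ and $\sigma'_\nu$ are adjoint for $[\ ,\ ]$. In particular each $T_i$ is self-adjoint. By Schur's lemma, $(\ ,\ )_\omega$ is a scalar multiple of $[\ ,\ ]$ on $\mathcal V_\omega$.

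We also have $\sigma'_\nu\sigma_\nu=[\nu]!$. To see this, apply to each strip the identity [Mac, III (1.4)]
$$\sum_{w\in\mathfrak S_k}w\prod_{i<j}\frac{v_i-vv_j}{v_i-v_j}=\sum_{w\in\mathfrak S_k}v^{\ell(w)}.$$
The nonstandard orderings contribute $0$, because they number some box before its left neighbour in the strip.

By (1), $(\sigma_\nu f,\sigma_\nu g)_\nu$ is therefore the same scalar multiple of $[f,g]$ for every $\nu$. Taking $\nu=\lambda$ and $f=g=1$ shows that the scalar is a unit, by (W3). Proposition 5.1(3) now gives $W_\nu^\vee=\sigma_\nu(UB_\nu)$, while $W_\nu=\sigma_\nu(UA_\nu)$. The proposition follows. ∎

## 7. Hard Lefschetz

Put $\Omega=N\setminus N^{\ge0}$.

**Lemma 7.1.** *Let $S\subset N$ be closed, $\mathbb T$-stable and of pure dimension. Put*
$$Q=\ker\bigl(H_{\mathbb T}(\Omega,\mathrm{IC}(S))\to H_{\mathbb T}(\Omega\setminus N^-,\mathrm{IC}(S))\bigr).$$
*Then $Q$ is a finite direct sum of modules $\mathbb C[s]/(s^k)$, each generated in the corresponding degree $-k$.*

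*Proof.* Let $\mathbb C[N]_k$ be the space of polynomials with $f(z\cdot X)=z^{-k}f(X)$. Consider the projective morphism
$$\varpi:\ \operatorname{Proj}\bigoplus_{k\ge0}\mathbb C[N]_k\ \longrightarrow\ N_0=\operatorname{Spec}\mathbb C[N]_0 .$$
The semistable points are those with a nonzero coordinate of negative weight, so they form $\Omega$. They all have finite stabilizers. Hence the source of $\varpi$ is the geometric quotient $\Omega/\mathbb T$, and $s$ is a nonzero multiple of a relatively ample class on it.

Let $o\in N_0$ be the image of $x$. A point of $\Omega$ maps to $o$ exactly when all its coordinates of nonnegative weight vanish, that is, when it lies in $N^-$. Put $\mathcal K=\varpi_*\mathrm{IC}((S\cap\Omega)/\mathbb T)$. By (T5),
$$Q^{k-1}=\ker\bigl(H^k(N_0,\mathcal K)\to H^k(N_0\setminus o,\mathcal K)\bigr).$$

Decompose $\mathcal K$ by (T3). A simple perverse sheaf not supported at $o$ contributes nothing to this kernel. Indeed, its cohomology with support in $o$ lies in positive degrees, where its cohomology on $N_0$ vanishes by (T4). So $Q^{k-1}$ is the summand of ${}^pH^k\mathcal K$ supported at $o$, compatibly with multiplication by $s$.

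Relative hard Lefschetz now shows that $s^k:Q^{-1-k}\to Q^{-1+k}$ is an isomorphism for all $k\ge0$. The Lefschetz decomposition of $Q$ gives the lemma. ∎

## 8. Proof of the theorem

### Decomposition

For any graded space $V$, the group $G$ has finitely many nilpotent orbits $O$ in $E$. They are classified by graded Jordan type, or equivalently by the graded dimensions of the spaces $\ker X^p$. Stabilizers in $G$ are unit groups of algebras, so they are connected. The orbits are stable under scaling, so stabilizers in $G\times\mathbb C^\times$ are connected too. Hence (T3) gives a $G\times\mathbb C^\times$-equivariant isomorphism
$$\pi_*\mathbb C_{Y_{\mathbf d}}[\dim Y_{\mathbf d}]\cong\bigoplus_{O,k}\mathrm{IC}(\overline O)[-k]^{\oplus\kappa_{\mathbf d,O,k}}. \tag{9}$$
Put $\kappa_{\mathbf dO}(q)=\sum_k\kappa_{\mathbf d,O,k}\,q^k$. These Laurent polynomials do not involve $\lambda$. They are bar-invariant by Verdier duality.

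We let $\mathbf d$ and $O$ range over all graded dimensions of total size $n$. Quantities whose indices have different graded dimensions are zero.

*The matrix $(\kappa_{\mathbf dO})$ has linearly independent columns over $\mathbb Q(q)$.* Given $X\in O$, let $\mathbf d$ be the type of the flag $(\ker X^p)$. The image of $Y_{\mathbf d}$ is the closure of one orbit $O'$, and it contains $O$. For $X'\in O'$, the graded dimension of $\ker X'^p$ is at least that of $\ker X^p$ by the definition of $Y_{\mathbf d}$. It is at most that by semicontinuity. So $O'=O$. These rows $\mathbf d$ thus form a square matrix that is triangular for the closure order and has nonzero diagonal.

### Restriction to the slice

Fix $\lambda$. By (S1), the complex $\mathcal I_O=\mathrm{IC}(\overline O)|_N[-\operatorname{codim}N]$ equals $\mathrm{IC}(\overline O\cap N)$. Restricting (9) gives a $\mathbb T$-equivariant isomorphism
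$$\pi_*\mathbb C_{Z_{\mathbf d}}[\dim Z_{\mathbf d}]\cong\bigoplus_{O,k}\mathcal I_O[-k]^{\oplus\kappa_{\mathbf d,O,k}}. \tag{10}$$
Every $\mathcal I_O$ occurs here for some $\mathbf d$.

Let $A_O,B_O,C_O\subset H_{\mathbb T}(N,\mathcal I_O)$ consist of the classes that vanish outside $x$, $N^-$ and $N^{\ge0}$ respectively. Then (10) decomposes $A$, $B$ and $C$ simultaneously into shifted copies of $A_O$, $B_O$ and $C_O$. So Lemma 4.4 and Proposition 5.1 pass to the summands:

* $A_O\subset B_O$ are graded free modules of the same finite rank;
* $A_O=B_O\cap C_O$;
* $H_{\mathbb T}(N,N\setminus x;\mathcal I_O)$ is free.

Let $a_{\lambda O}(q)$ and $b_{\lambda O}(q)$ be the graded ranks of $A_O$ and $B_O$, where a generator of degree $k$ counts $q^k$. We have $\dim Z_{\mathbf d}=n_+(\tau)+n_-(\tau)$ for each tableau $\tau$ of type $\mathbf d$. So Proposition 5.1 and (10) give
$$\sum_O\kappa_{\mathbf dO}\,a_{\lambda O}=\sum_{\tau\in\mathrm{Tab}(\lambda,\mathbf d)}q^{\deg\tau},\qquad\sum_O\kappa_{\mathbf dO}\,b_{\lambda O}=\sum_{\tau\in\mathrm{Tab}(\lambda,\mathbf d)}q^{-\deg\tau}.$$
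The matrix $(\kappa_{\mathbf dO})$ is bar-invariant and has independent columns. Comparing the two equations, and applying Lemma 3.1 to the first, we conclude that
$$b_{\lambda O}(q)=a_{\lambda O}(q^{-1}),\qquad\text{and}\qquad\Gamma_O=\sum_\lambda a_{\lambda O}\,|\lambda'\rangle\ \text{ is bar-invariant.} \tag{11}$$

### Elementary divisors

We claim that
$$\operatorname{el}(A_O,B_O)=a_{\lambda O}. \tag{12}$$

Let $Q$ be the module of Lemma 7.1 for $\mathcal I_O$. With coefficients in $\mathcal I_O$, there is an exact sequence
$$H^k_{\mathbb T}(N,N\setminus N^-)\to H^k_{\mathbb T}(N\setminus x,N\setminus N^-)\to H^{k+1}_{\mathbb T}(N,N\setminus x).$$
Summed over $k$, the last term is free. The middle term is torsion by (T1), since $N^-\setminus x$ has no fixed points. So the first map is onto. By excision, the middle term is $H_{\mathbb T}(\Omega,\Omega\setminus N^-)$. Hence restriction to $\Omega$ maps $B_O$ onto $Q$. Its kernel is $B_O\cap C_O=A_O$, so
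$$B_O/A_O\cong Q.$$

Write $\chi=\operatorname{el}(A_O,B_O)$ and $a=a_{\lambda O}$. A module $\mathbb C[s]/(s^k)$ generated in degree $-k$ has Hilbert series $(q^{-k}-q^k)/(1-q^2)$. Lemma 7.1 and (11) therefore give
$$a(q^{-1})-a(q)=\chi(q^{-1})-\chi(q).$$
Since $\mathcal I_O$ is perverse, $H_{\mathbb T}(N,N\setminus x;\mathcal I_O)$ vanishes in negative degrees. Its image $A_O$ does too, so $a\in\mathbb Z[q]$. Thus $a-\chi$ is a bar-invariant polynomial in $q$, hence a constant. This constant is $0$, because $a(1)=\chi(1)$ is the rank of $A_O$. This proves (12).

### Conclusion

The polynomial $\operatorname{el}$ is additive in direct sums and does not change under shifts of degree. By Proposition 6.1, (10) and (12),
$$\sum_\lambda\chi_{\lambda\nu}\,|\lambda'\rangle=\sum_{\mathbf d}\sum_O\kappa_{\mathbf dO}(1)\,\Gamma_O ,$$
where $\mathbf d$ runs over the types with $|d_p|=\nu_p$ for all $p$. The coefficients $\kappa_{\mathbf dO}(1)$ are integers, so this vector is bar-invariant by (11). Lemma 2.1 completes the proof of the theorem. ∎
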